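\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[Operator-valued Ionescu--Wainger inequalities]
{Operator-valued Ionescu--Wainger Inequalities and Discrete Singular Radon Transforms}
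\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ionescu--Wainger theorem on discrete singular Radon transforms to functions with values in a noncommutative \(L^p\)-space, for every \(1<p<\infty\). We also prove the maximal inequality and bilateral almost uniform convergence for ergodic singular integrals and averages along polynomial maps, for any finite family of commuting trace-preserving automorphisms.

The main tool is a completely bounded multiplier theorem for rational frequencies, in which the choice of denominators is decisive. For a general set of denominators up to \(N\), a Hadamard matrix forces the loss of a power of \(N\) whenever \(p\ne2\). For the set of all denominators up to \(N\), the loss is at most \(\exp(C\log N/\log\log N)\). The proof covers these fractions by envelopes that are rectangles in the digits given by the Chinese remainder theorem.
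\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
\subsubsection{Discrete Radon transforms of scalar functions}

Let \(P:\Z^k\to\Z^d\) be a polynomial map with integer coefficients, and let \(K\in C^1(\R^k\setminus\{0\})\) satisfy
\begin{equation}\label{eq:CZ}
 |K(t)|+|t||\nabla K(t)|\le|t|^{-k},
 \qquad
 \sup_{R\ge1}|c_R|\le1,\quad\text{where } c_R:=\int_{1<|t|\le R}K(t)\,dt.
\end{equation}
The truncated discrete singular Radon transforms are
\[
 \mathcal H_Nf(y):=\sum_{n\in\Z^k,\ 0<|n|\le N}K(n)f(y-P(n)),\qquad y\in\Z^d.
\]
Their \(\ell^2\) theory goes back to Arkhipov and Oskolkov \cite{AO} and to Stein and Wainger \cite{SW90,SW99}, who also reached a restricted range of exponents around \(2\). Ionescu and Wainger \cite{IW} obtained the full range:
\begin{equation}\label{eq:scalar}
 \sup_N\norm{\mathcal H_Nf}_{\ell^p(\Z^d)}\le C\norm f_{\ell^p(\Z^d)},\qquad1<p<\infty.
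\end{equation}
Maximal and jump inequalities were later proved in \cite{MST,MSZ}. They give polynomial versions of Cotlar's ergodic theorem, alongside Bourgain's theorem for polynomial averages \cite{Bo89}.

The proof of \eqref{eq:scalar} rests on a multiplier theorem, which allows a multiplier with small support to be copied to many rational frequencies at little cost. It was refined by Mirek, Stein, and Zorin-Kranich \cite{MSZ}, who allowed values in a Hilbert space, and by Tao \cite{Tao}. Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW} proved it for the \emph{canonical fractions}, that is, all fractions with denominator at most \(N\). See \cite{KMSZ,Sl} for further results, including sharp bounds.

\subsubsection{Discrete Radon operators on noncommutative \texorpdfstring{\(L^p\)}{Lp}-spaces}

Let \(\cM\) be a von Neumann algebra with a normal faithful semifinite trace \(\tau\). Let \(\alpha_1,\dots,\alpha_d\) be commuting trace-preserving automorphisms, and write \(\alpha^n=\alpha_1^{n_1}\cdots\alpha_d^{n_d}\). For \(x\in L^p(\cM)\), put
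\[
 A_Nx:=\frac1{N^k}\sum_{n\in\{1,\dots,N\}^k}\alpha^{P(n)}x,
 \qquad
 H_Nx:=\sum_{0<|n|\le N}K(n)\alpha^{P(n)}x.
\]
For \(P(n)=n\), the \(L^p\) maximal ergodic theorem is due to Junge and Xu \cite{JX07}. C.~Chen, Hong, and Wang \cite{CHW} proved the maximal inequality for monomials when \(p>(1+\sqrt5)/2\). Hong and Wang \cite{HW} treated averages along the primes. Hong, Li, Ricard, and Wang \cite{HLRW} then obtained the maximal inequality and bilateral almost uniform convergence for polynomial averages of one automorphism, for all \(1<p<\infty\).

These results concern positive averaging operators. Maximal inequalities for operator-valued Calder\'on--Zygmund operators on Euclidean space are also known \cite{HLX}. To our knowledge, it has remained open whether \eqref{eq:scalar} holds for \(L^p(\cM)\)-valued functions, even for the Schatten classes and the operator \(\sum_{n\ne0}f(y-n^3)/n\). The same is true of the multiplier theorem behind it.

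\subsection{Further motivations and aims}

Our aim is to settle both questions. We start from an idea of D.~Chen and Hong \cite{CH}, who studied Littlewood--Paley--Rubio de Francia inequalities on Vilenkin groups. They showed that a Hadamard pattern hidden in the digits of the frequencies can destroy a scalar inequality on Schatten classes. In the positive direction, they enlarged the frequency sets to digital rectangular envelopes, estimated the envelopes through their product structure, and recovered the original sets with one common cutoff.

Rational frequencies also have digits. For \(\sigma\in(\mathbb Q/\Z)^d\), let \(q(\sigma)\) be its order, which we call its denominator. By the Chinese remainder theorem, \(\sigma\) is uniquely a sum of fractions whose denominators are powers of distinct primes. We show that both parts of the idea in \cite{CH} apply to these digits.

Put \(\cR_N:=\{\sigma\in(\mathbb Q/\Z)^d:q(\sigma)\le N\}\). A function \(m\) supported in \((-\frac12,\frac12)^d\) is also regarded as a function on \(\T^d=\R^d/\Z^d\). For \(G:(\mathbb Q/\Z)^d\to\mathbb C\), define
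\[
 \Delta_N^G[m](\xi):=\sum_{\sigma\in\cR_N}G(\sigma)m(\xi-\sigma),
\]
and omit \(G\) when \(G=1\).

\begin{definition}
For a bounded measurable function \(m\) on \(\T^d\), let \(\norm m_{\mathfrak M_p(\Z^d)}\) be the supremum, over all \((\cM,\tau)\), of the norm of the Fourier multiplier \(T_m\) on \(\ell^p(\Z^d;L^p(\cM))\). For \(m\) on \(\R^d\), define \(\norm m_{\mathfrak M_p(\R^d)}\) in the same way, using \(L^p(\R^d;L^p(\cM))\).
\end{definition}

\subsection{Main results}

The scalar arguments dominate sums over denominators by square functions, which only decrease when denominators are deleted. Our first result shows that, for operator-valued functions, deleting denominators can cost a power of \(N\), however small the support of the multiplier.

\begin{theorem}\label{thm:mask}
Let \(d=1\) and \(1<p<\infty\), \(p\ne2\). For every sufficiently large \(N\), there is a set \(\cQ\subset\{1,\dots,N\}\) such that, for every smooth \(m\) supported in \((-\frac1{2N^2},\frac1{2N^2})\),
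\[
 \Big\|\sum_{q(\sigma)\in\cQ}m(\cdot-\sigma)\Big\|_{\mathfrak M_p(\Z)}
 \gtrsim_p\Big(\frac{\sqrt N}{\log N}\Big)^{|\frac12-\frac1p|}|m(0)|.
\]
\end{theorem}

For the canonical fractions, the loss is smaller than every power of \(N\). Set
\[
 \cL(N):=\exp\Big(\frac{\log(16N)}{\log\log(16N)}\Big).
\]

\begin{theorem}\label{thm:IW}
For integers \(d,r\ge1\), there is \(C=C(d,r)\) with the following property. Let \((2r)'\le p\le2r\), let \(N\ge1\) be an integer, and let \(G\) be positive definite on \((\mathbb Q/\Z)^d\) with \(G(0)=1\). If \(m\) is supported in \([-(2N)^{-4r},(2N)^{-4r}]^d\), then
\[
 \norm{\Delta_N^G[m]}_{\mathfrak M_p(\Z^d)}\le\cL(N)^C\norm m_{\mathfrak M_p(\R^d)}.
\]
\end{theorem}

The point of Theorem~\ref{thm:IW} is its uniformity in \(\cM\); we claim nothing new for scalar functions. It leads to our main result. The maximal norms and modes of convergence are recalled in Section~\ref{s:max}.

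\begin{theorem}\label{thm:main}
Let \(1<p<\infty\), and let \(P\), \(K\), and \(\alpha_1,\dots,\alpha_d\) be as above. For every \(x\in L^p(\cM)\),
\begin{equation}\label{eq:main}
 \norm{(H_Nx)_N}_{L^p(\cM;\ell^\infty)}+\norm{(A_Nx)_N}_{L^p(\cM;\ell^\infty)}\le C\norm x_p,
\end{equation}
where \(C\) depends only on \(p\), \(k\), and \(\deg P\). The sequence \((A_Nx)\) converges in \(L^p(\cM)\) and bilaterally almost uniformly. So does \((H_Nx)\), provided that \(c_R\) has a limit as \(R\to\infty\).

If \(p>2\), then \eqref{eq:main} also holds with \(L^p(\cM;\ell^\infty_c)\), and the convergence is almost uniform.
\end{theorem}

For example, \(\sum_{n\ge1}(\alpha^{n^3}x-\alpha^{-n^3}x)/n\) converges bilaterally almost uniformly. When \(k=d=1\), the bilateral statements about \(A_N\) are those of \cite{HLRW}. Applying Theorem~\ref{thm:main} to shifts gives the operator-valued form of \eqref{eq:scalar}.

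\begin{corollary}\label{cor:radon}
For \(1<p<\infty\) and \(f\in\ell^p(\Z^d;L^p(\cM))\),
\[
 \sup_N\norm{\mathcal H_Nf}_{\ell^p(\Z^d;L^p(\cM))}\le C\norm f_{\ell^p(\Z^d;L^p(\cM))},
\]
where \(C\) depends only on \(p\), \(k\), and \(\deg P\). If \(c_R\) has a limit, then \(\mathcal H_Nf\) converges in norm.
\end{corollary}

The proof has four parts.
\begin{enumerate}
\item[\textup{(i)}] Lemma~\ref{lem:rectangle} estimates Fourier coefficients on a digital rectangle. The noncommutative Rosenthal inequality turns each digit into a row, column, or diagonal index. Because the frequency set is a product, the resulting matrices are compressions of multiplication operators.
\item[\textup{(ii)}] Lemma~\ref{lem:envelopes} covers \(\cR_N\) by rectangular envelopes and recovers it with a common cutoff.
\item[\textup{(iii)}] A sampling factorization transfers the estimate to \(\Z^d\) and proves Theorem~\ref{thm:IW}.
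\item[\textup{(iv)}] The circle method reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:IW} and the Junge--Xu maximal inequality.
\end{enumerate}

Several ingredients have precedents besides \cite{CH}. Partitioning denominators into product sets is part of the method of \cite{IW}. The random partitions, and the comparison of even moments with those on a product group, follow the viewpoint of \cite{Tao}. Iterated row and column decompositions appear in \cite{HP}, and sumsets as obstructions to complete boundedness appear in \cite{Pi,Har}. Part (iv) follows the scalar strategy of \cite{Bo89,DR,MST}. Our argument uses the algebraic structure of \(L^p(\cM)\) and does not cover general UMD spaces.

\subsection{Notation}

We write \(\e(t)=\exp(2\pi it)\) and \(\chi_\sigma(y)=\e(\sigma\cdot y)\). Matrix units are denoted by \(e_{a,b}\), and \(S^p_n\) is the Schatten class of \(n\times n\) matrices. The exponent conjugate to \(p\) is \(p'\). Independent random signs are denoted by \(\varepsilon_j\), and an \(L^p\)-norm of an expression containing them includes integration over the signs. Implicit constants never depend on \(\cM\) or on the automorphisms.

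If \(\mathfrak d(q)\) is the number of divisors of \(q\), the classical divisor bound gives an absolute constant \(C\) such that
\begin{equation}\label{eq:divisor}
 \max_{q\le N^2}\mathfrak d(q)\le\cL(N)^C.
\end{equation}

\section{Preliminaries}

Throughout this section, \(1<p<\infty\). See \cite{PX} for duality, interpolation, and the UMD property of noncommutative \(L^p\)-spaces.

\subsection{Basic facts about Fourier multipliers}\label{s:mult}

The symbol \(m(\xi)=\sum_na(n)\e(n\cdot\xi)\) acts by \(T_mf(y)=\sum_na(n)f(y+n)\). The \(\mathfrak M_2\)-norm is at most \(\norm m_\infty\), and the \(\mathfrak M_p\)-norms interpolate. The sampling principle \cite[Proposition~2.1]{MSW}, whose constant does not depend on the range space, states that
\begin{equation}\label{eq:MSW}
 \norm m_{\mathfrak M_p(\Z^d)}\lesssim_d\norm m_{\mathfrak M_p(\R^d)}
 \qquad\text{if }\operatorname{supp}m\subset(-\tfrac12,\tfrac12)^d.
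\end{equation}

Let \(\alpha_1,\dots,\alpha_d\) be commuting invertible isometries of \(L^p(\cM)\). If \(a\in\ell^1(\Z^d)\), put \(m(\alpha):=\sum_na(n)\alpha^n\). Testing \(T_m\) on \(\1_{[-L,L]^d}(y)\alpha^yx\) and letting \(L\to\infty\) gives the usual transference bound
\begin{equation}\label{eq:transfer}
 \norm{m(\alpha)x}_p\le\norm m_{\mathfrak M_p(\Z^d)}\norm x_p.
\end{equation}
For trace-preserving automorphisms, the spectral theorem defines \(m(\alpha)\) on \(L^2(\cM)\) for every bounded Borel \(m\). Suppose that \(m\) is everywhere the bounded pointwise limit of smooth symbols \(m_i\) of \(\mathfrak M_p\)-norm at most \(B\). Then \(m_i(\alpha)\to m(\alpha)\) strongly on \(L^2(\cM)\). By weak compactness, \(m(\alpha)\) extends from \(L^2\cap L^p\) to \(L^p\) with norm at most \(B\).

We need three facts about \(L^p(\R;L^p(\cM))\). They follow from the UMD property, with constants depending only on \(p\); see \cite{Bo86,HNVW}.
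\begin{enumerate}
\item[(U1)] We have \(\norm m_{\mathfrak M_p(\R)}\lesssim\sup_{\xi\ne0}(|m(\xi)|+|\xi m'(\xi)|)\).
\item[(U2)] If \(\norm{m_u}_\infty+\norm{m_u'}_1\le1\), then \(\norm{\sum_u\varepsilon_uT_{m_u}f_u}_p\lesssim\norm{\sum_u\varepsilon_uf_u}_p\).
\item[(U3)] If \(\widehat f_u\) is supported in \([-2^{-u},2^{-u}]\) for \(u\in\Z\), and \(h\in\R\), then
\[
 \Big\|\sum_u\varepsilon_uf_u(\cdot+2^uh)\Big\|_p\lesssim\log(2+|h|)\Big\|\sum_u\varepsilon_uf_u\Big\|_p.
\]
\end{enumerate}
The sums here are finite. The last fact is Bourgain's translation lemma; see \cite{GW} for its form on the line.

\subsection{Noncommutative maximal norms}\label{s:max}

Following \cite{DJ,JX07}, define
\begin{align*}
 \norm{(x_j)}_{L^p(\cM;\ell^\infty)}&:=\inf\{\norm a_{2p}\norm b_{2p}:x_j=ay_jb,\ \norm{y_j}_\infty\le1\},\\
 \norm{(x_j)}_{L^p(\cM;\ell_c^\infty)}&:=\inf\{\norm b_{p/2}^{1/2}:x_j^*x_j\le b\text{ for all }j\}\qquad(p>2).
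\end{align*}
We write \(\norm\cdot_{\max}\) for either of these complete norms, the second being allowed only if \(p>2\). Both dominate \(\sup_j\norm{x_j}_p\), with equality for constant sequences. Neither increases if terms are omitted, repeated, or multiplied by scalars of modulus at most one. For a positive sequence, the first norm equals \(\inf\{\norm a_p:x_j\le a\text{ for all }j\}\). The spaces \(L^p(\cM;\ell^\infty)\) form a complex interpolation scale.

A sequence \(x_j\) converges to \(x\) \emph{bilaterally almost uniformly} if there are projections \(e\), with \(\tau(1-e)\) arbitrarily small, such that \(\norm{e(x_j-x)e}_\infty\to0\). It converges \emph{almost uniformly} if the same holds with \((x_j-x)e\).

Let \(\cC\) be the closure of the eventually constant sequences for \(\norm\cdot_{\max}\). Its elements converge in \(L^p(\cM)\). By \cite[Lemma~6.2]{JX07}, they converge bilaterally almost uniformly for the first norm, and almost uniformly for the second.

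\begin{definition}
A sequence \((T_j)\) of operators on \(L^p(\cM)\) is \emph{admissible with constant \(B\)} if \((T_jx)\in\cC\) and \(\norm{(T_jx)}_{\max}\le B\norm x_p\) for every \(x\).
\end{definition}

A series of admissible sequences with summable constants is admissible. Admissibility also survives any reindexing \(j=j(N)\) with \(j(N)\to\infty\). We record two standard estimates.

\begin{lemma}\label{lem:khintchine}
For finite sequences, \(\norm{(x_j)}_{\max}\lesssim_p\|\sum_j\varepsilon_jx_j\|_p\).
\end{lemma}

\begin{proof}
Put \(S=(\sum_jx_j^*x_j)^{1/2}\). We claim that \(\norm{(x_j)}_{\max}\le\norm S_p\). This is clear for the second norm. For the first, we may assume that the \(x_j\) are bounded. Write \(x_j=u_jS\) with \(\sum_ju_j^*u_j\le1\), and put \(B=\sum_ju_jS^pu_j^*\). Then \(\norm B_1\le\norm S_p^p\). Hansen's inequality \cite{Han} and operator monotonicity give
\[
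 u_jSu_j^*\le(u_jS^pu_j^*)^{1/p}\le B^{1/p}.
\]
Hence \(x_j=B^{1/(2p)}y_jS^{1/2}\) with contractions \(y_j\), which proves the claim. Taking adjoints, the first norm is also bounded by the row square function. The noncommutative Khintchine inequalities \cite{LPP} finish the proof.
\end{proof}

\begin{lemma}\label{lem:domination}
Let \(b_j\ge0\) be summable functions on \(\Z^d\). Suppose that \(x\mapsto(\sum_nb_j(n)\alpha^nx)_j\) is bounded from \(L^s(\cM)\) to \(L^s(\cM;\ell^\infty)\) for all \(1<s<\infty\). If \(|a_j|\le b_j\) and \(\norm{a_j}_{\ell^1}\le\delta\), then
\[
 \Big\|\Big(\sum_na_j(n)\alpha^nx\Big)_j\Big\|_{\max}\lesssim\delta^\vartheta\norm x_p.
\]
Here \(\vartheta>0\) and the implicit constant do not depend on \((a_j)\) or \(\delta\).
\end{lemma}

\begin{proof}
Splitting \(a_j\) and \(x\) into positive parts gives a bound into \(L^s(\cM;\ell^\infty)\) for \(s=(1+p)/2\). At \(s=\infty\), the bound is \(\delta\). Interpolation treats the first norm. For the second, apply the hypothesis with \(s=p/2\) to the Cauchy--Schwarz inequality
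\(|\sum_na_j(n)\alpha^nx|^2\le\delta\sum_nb_j(n)\alpha^n(|x|^2)\).
\end{proof}

\subsection{Exponential sums}\label{s:exp}

Fix \(D\ge1\), let \(\Gamma\) be the set of multi-indices \(\gamma\) in \(k\) variables with \(1\le|\gamma|\le D\), and put \(V(t)=(t^\gamma)_{\gamma\in\Gamma}\).

\begin{definition}
An \emph{atom at scale \(R\ge1\)} is a function \(v=\sum_{i=1}^4g_i\1_{O_i}\) on \(\R^k\) with \(\int v=0\), where the sets \(O_i\subset[-R,R]^k\) are convex, and \(g_i\in C^1(\R^k)\) satisfy \(|g_i|+R|\nabla g_i|\le R^{-k}\).
\end{definition}

For such an atom, and for \(\sigma\in(\mathbb Q/\Z)^\Gamma\) with denominator \(q\), put
\begin{equation}\label{eq:symbols}
\begin{gathered}
 m(\xi)=\sum_{n\in\Z^k}v(n)\e(\xi\cdot V(n)),\qquad
 \Phi(\theta)=\int_{\R^k}v(t)\e(\theta\cdot V(t))\,dt,\\
 G(\sigma)=q^{-k}\sum_{n\in\{1,\dots,q\}^k}\e(\sigma\cdot V(n)).
\end{gathered}
\end{equation}
In the last formula, \(q\) may be replaced by any of its multiples. Thus \(G\) is positive definite and \(G(0)=1\). We use the following classical estimates, whose constants may depend on \(k\) and \(D\).
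\begin{enumerate}
\item[(E1)] For each \(\epsilon>0\), there is \(\delta>0\) such that \(|m(\xi)|\lesssim_\epsilon R^{-\delta}\) whenever, for some \(\gamma\) and coprime \(a,q\), we have \(|\xi_\gamma-a/q|\le q^{-2}\) and \(R^\epsilon\le q\le R^{|\gamma|-\epsilon}\). See \cite[Proposition~3]{SW99}.
\item[(E2)] There is \(\delta>0\) such that \(|G(\sigma)|\lesssim q(\sigma)^{-\delta}\). See \cite{SW99,MSZ}.
\item[(E3)] If \(\lambda=\max_\gamma R^{|\gamma|}|\theta_\gamma|\), then \(|\Phi(\theta)|\lesssim\min(\lambda,\lambda^{-1/D})\). The first bound follows from \(\int v=0\), and the second is \cite[Proposition~2.1]{SW01}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:mask}}

We use the Hadamard mask of \cite[Section~4]{CH}, with pairs of primes as the digits.

\begin{proof}[Proof of Theorem~\ref{thm:mask}]
\textit{Step 1: Choice of the denominators.}
Let \(n\) be the largest power of two for which there are \(2n\) distinct primes \(\ell_1,\dots,\ell_n,\ell_1',\dots,\ell_n'\le\sqrt N\). By Chebyshev's estimate, \(n\gtrsim\sqrt N/\log N\). Let \(H\) be a Hadamard matrix of order \(n\), let \(J\) be the matrix of ones, and put
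\[
 E:=\tfrac12(J+H),\qquad\cQ:=\{\ell_s\ell_t':E_{st}=1\}.
\]
Let \(M\) be the symbol in the theorem. The fraction \(\sigma_{st}=1/\ell_s+1/\ell_t'\) has denominator \(\ell_s\ell_t'\). Distinct points of \(\cR_N\) are at least \(N^{-2}\) apart, so \(M(\sigma_{st})=m(0)E_{st}\).

\medskip\noindent
\textit{Step 2: The lower bound.}
The map \(\alpha(B)=\operatorname{diag}(\e(1/\ell_s))\,B\,\operatorname{diag}(\e(1/\ell_t'))\) is an invertible isometry of \(S_n^p\), and \(M(\alpha)B=m(0)(E_{st}B_{st})_{s,t}\). In particular,
\[
 M(\alpha)J=M(\alpha)H=m(0)E.
\]
We have \(\norm J_p=n\) and \(\norm H_p=n^{1/2+1/p}\), whence \(\norm E_p\ge\frac12|n-n^{1/2+1/p}|\). Apply \eqref{eq:transfer} to \(J\) if \(p<2\), and to \(H\) if \(p>2\). In both cases,
\[
 \norm M_{\mathfrak M_p(\Z)}\ge\tfrac12\big(n^{|1/2-1/p|}-1\big)|m(0)|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:IW}}

In this section, \(N\) is fixed, \(Q:=(N^4)!\), and \(\Omega:=(\Z/Q\Z)^d\) carries the uniform probability measure. Its characters are the \(\chi_\sigma\) with \(\sigma\in\widehat\Omega:=Q^{-1}\Z^d/\Z^d\).

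Call a probability measure \(\mu\) on \(\Z^d\) \emph{equidistributed} if
\[
 \int\chi_\sigma\,d\mu=0\qquad\text{whenever }1<q(\sigma)\le N^4.
\]
If a function has period \(q\le N^4\) in every variable, its integral against such a measure equals its mean over a period. For an operator-valued function \(f\), write \(\widehat f_\mu(\sigma):=\int f\,\overline{\chi_\sigma}\,d\mu\).

\subsection{A Fourier-coefficient estimate for digital rectangles}

\begin{definition}
Let \(\cQ_1,\dots,\cQ_n\) be nonempty finite sets of prime powers greater than one. Assume that no prime divides members of two different sets, and that \(\prod_i\max\cQ_i\le N^2\). With \(\Sigma_i:=\{\sigma:q(\sigma)\in\cQ_i\}\), we call
\[
 \Sigma:=\Sigma_1+\dots+\Sigma_n
\]
a \emph{digital rectangle}. A \emph{rectangular symbol} is a function \(w\) that vanishes outside such a set and satisfies
\[
 w(\sigma_1+\dots+\sigma_n)=\prod_iw_i(q(\sigma_i)),\qquad\sigma_i\in\Sigma_i,
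\]
for some functions \(w_i\) with \(|w_i|\le1\). For \(n=0\), this means \(w=\1_{\{0\}}\).
\end{definition}

The representation \(\sigma=\sigma_1+\dots+\sigma_n\) is unique, and \(q(\sigma)=\prod_iq(\sigma_i)\le N^2\).

\begin{lemma}\label{lem:rectangle}
Let \(2\le p<\infty\). There is \(C=C(p)\) such that, for every rectangular symbol \(w\) and every equidistributed \(\mu\),
\[
 \Big\|\sum_\sigma w(\sigma)\widehat f_\mu(\sigma)\chi_\sigma\Big\|_{L^p(\Omega;L^p(\cM))}
 \le\cL(N)^{C}\norm f_{L^p(\mu;L^p(\cM))}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: One digit.}
The Rosenthal inequality of Junge and Xu \cite{JX08} states that independent mean-zero \(L^p(\cM)\)-valued random variables \(g_\ell\) satisfy
\[
 \Big\|\sum_\ell g_\ell\Big\|_p\le C_p\max\Big\{
 \Big\|\Big(\sum_\ell\E g_\ell^*g_\ell\Big)^{\frac12}\Big\|_p,
 \Big\|\Big(\sum_\ell\E g_\ell g_\ell^*\Big)^{\frac12}\Big\|_p,
 \Big(\sum_\ell\norm{g_\ell}_p^p\Big)^{\frac1p}\Big\}.
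\]
Let \(\mathcal P\) be the set of primes up to \(N^2\), with counting measure. For \(\sigma\in\Sigma_i\), define two matrices indexed by \(\widehat\Omega\) and one function on \(\mathcal P\times\Omega\):
\[
 u_\sigma^{\mathrm c}:=e_{\sigma,0},\qquad
 u_\sigma^{\mathrm r}:=e_{0,\sigma},\qquad
 u_\sigma^{\mathrm d}(\ell,\omega):=\1_{\ell\mid q(\sigma)}\,\chi_\sigma(\omega).
\]
Each of these three families is orthonormal in the corresponding \(L^2\)-space.

Group the terms of \(\sum_{\sigma\in\Sigma_i}\chi_\sigma\otimes x_\sigma\) according to the prime dividing \(q(\sigma)\). The groups have mean zero, and they are independent by the Chinese remainder theorem. Hence
\begin{equation}\label{eq:onedigit}
 \Big\|\sum_{\sigma\in\Sigma_i}\chi_\sigma\otimes x_\sigma\Big\|_p
 \le C_p\max_{t\in\{\mathrm c,\mathrm r,\mathrm d\}}
 \Big\|\sum_{\sigma\in\Sigma_i}u_\sigma^t\otimes x_\sigma\Big\|_p
\end{equation}
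for coefficients \(x_\sigma\) in any noncommutative \(L^p\)-space.

\medskip\noindent
\textit{Step 2: Iteration.}
The \(n\) families \((\chi_\sigma)_{\sigma\in\Sigma_i}\) are independent. We may therefore replace \(\chi_\sigma\) by \(\chi_{\sigma_1}\otimes\dots\otimes\chi_{\sigma_n}\) on \(\Omega^n\) without changing the norm. Apply \eqref{eq:onedigit} in each factor, absorbing the other factors into the coefficient algebra. The left side in the lemma is then at most \(C_p^n\max_t\norm{Z_tf}_p\), where
\[
 Z_tf:=\sum_{\sigma\in\Sigma}w(\sigma)\,
 u_{\sigma_1}^{t_1}\otimes\dots\otimes u_{\sigma_n}^{t_n}\otimes\widehat f_\mu(\sigma),
 \qquad t\in\{\mathrm c,\mathrm r,\mathrm d\}^n.
\]
For \(\sigma,\sigma'\in\Sigma\), we have \(q(\sigma-\sigma')\le N^4\). Thus \((\chi_\sigma)_{\sigma\in\Sigma}\) is orthonormal in \(L^2(\mu)\), and Bessel's inequality gives
\begin{equation}\label{eq:Z2}
 \norm{Z_tf}_2\le\norm f_{L^2(\mu;L^2(\cM))}.
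\end{equation}

\medskip\noindent
\textit{Step 3: The estimate at \(p=\infty\).}
Let \(\nu_i\) be the largest exponent of a prime power in \(\cQ_i\), and put \(\Lambda:=\prod_i2\nu_i\). We claim that
\begin{equation}\label{eq:Zinf}
 \norm{Z_tf}_\infty\le\Lambda\norm f_\infty.
\end{equation}
Let \(\Sigma_{\mathrm c}\) be the sumset of the \(\Sigma_i\) with \(t_i=\mathrm c\), and define \(\Sigma_{\mathrm r}\) likewise; an empty sumset is \(\{0\}\). Let \(w_{\mathrm c}\) and \(w_{\mathrm r}\) be the corresponding products of the \(w_i\). For each \(i\) with \(t_i=\mathrm d\), fix a point \((\ell_i,\omega_i)\in\mathcal P\times\Omega\). Apart from zero rows and columns, the value of \(Z_tf\) at these points is the operator matrix
\begin{equation}\label{eq:matrix}
 \Big[w_{\mathrm c}(a)w_{\mathrm r}(b)\int fF\,\overline{\chi_a}\,\overline{\chi_b}\,d\mu\Big]_{a\in\Sigma_{\mathrm c},\,b\in\Sigma_{\mathrm r}},
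 \qquad F(y):=\prod_{i:\,t_i=\mathrm d}F_i(\omega_i-y),
\end{equation}
where
\[
 F_i:=\sum_{\nu:\ \ell_i^\nu\in\cQ_i}w_i(\ell_i^\nu)\sum_{q(\sigma)=\ell_i^\nu}\chi_\sigma.
\]
We may assume that no \(F_i\) vanishes identically. Since
\[
 \sum_{q(\sigma)=\ell^\nu}\chi_\sigma=\ell^{\nu d}\1_{\ell^\nu\Z^d}-\ell^{(\nu-1)d}\1_{\ell^{\nu-1}\Z^d},
\]
the mean of \(|F_i|\) is at most \(2\nu_i\). The largest power of \(\ell_i\) in \(\cQ_i\) is a period of \(F_i\). These periods are pairwise coprime. Their product \(q_0\) is a period of \(F\), and the mean \(\Lambda_0\) of \(|F|\) is at most \(\Lambda\).

For \(a,a'\in\Sigma_{\mathrm c}\), the integers \(q_0\) and \(q(a-a')\) are coprime, and their product is at most \(N^4\). Equidistribution therefore gives
\[
 \int\chi_a\overline{\chi_{a'}}\,|F|\,d\mu=\Lambda_0\1_{a=a'}.
\]
The same holds on \(\Sigma_{\mathrm r}\). Consequently, the operators from \(\ell^2(\Sigma_{\mathrm c})\) and \(\ell^2(\Sigma_{\mathrm r})\) to \(L^2(\mu)\) defined on basis vectors by
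\[
 W_{\mathrm c}e_a:=\overline{w_{\mathrm c}(a)}\,\chi_a|F|^{1/2},\qquad
 W_{\mathrm r}e_b:=w_{\mathrm r}(b)\,\overline{\chi_b}\,|F|^{1/2}
\]
have norm at most \(\Lambda^{1/2}\). The matrix \eqref{eq:matrix} equals \((W_{\mathrm c}\otimes1)^*Y(W_{\mathrm r}\otimes1)\), where \(Y\) is multiplication by \(fF/|F|\), with value zero where \(F=0\). This proves \eqref{eq:Zinf}.

\medskip\noindent
\textit{Step 4: Conclusion.}
Interpolating \eqref{eq:Z2} and \eqref{eq:Zinf} gives the desired inequality with constant \(C_p^n\Lambda\). Choose \(q_i\in\cQ_i\) with exponent \(\nu_i\), and let \(q=\prod_iq_i\le N^2\). Both \(2^n\) and \(\prod_i\nu_i\) are at most \(\prod_i(\nu_i+1)=\mathfrak d(q)\). Now apply \eqref{eq:divisor}.
\end{proof}

\subsection{Rectangular envelopes for the canonical fractions}

\begin{lemma}\label{lem:envelopes}
The function \(\1_{\cR_N}\) is an integral of rectangular symbols against a complex measure of total variation at most \(\cL(N)^C\), where \(C\) is absolute.
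\end{lemma}

\begin{proof}
We may assume that \(N\ge2\). Let \(n_0\) be the largest number of distinct prime factors of an integer up to \(N\), and fix \(1\le n\le n_0\). Say that a prime power \(q\le N\) has level \(b\in\{1,\dots,n\}\) if \(N^{(b-1)/n}<q\le N^{b/n}\). Put
\[
 B_n:=\Big\{(b_1,\dots,b_n)\in\{1,\dots,n\}^n:\sum_ib_i\le2n\Big\}.
\]
Then \(|B_n|\le\binom{2n}n\le4^n\).

Let \(c\) be a colouring of the primes up to \(N\) with colours \(1,\dots,n\), and let \(b\in B_n\). Take \(\cQ_i\) to consist of the prime powers of level \(b_i\) whose prime has colour \(i\). These sets define a digital rectangle \(\Sigma(c,b)\), because \(\prod_iN^{b_i/n}\le N^2\). If some \(\cQ_i\) is empty, we put \(\Sigma(c,b)=\varnothing\).

Suppose that \(q(\sigma)\le N\) has exactly \(n\) distinct prime factors. The levels of its prime-power factors satisfy \(\sum_i(b_i-1)<n\). Hence \(\sigma\) belongs to \(\Sigma(c,b)\) for exactly one \(b\in B_n\) if its primes receive distinct colours, and for none otherwise. For a uniformly random colouring, the first case has probability \(n!/n^n\). It follows that
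\begin{equation}\label{eq:cover}
 \1_{\cR_N}(\sigma)=\1_{\{0\}}(\sigma)+
 \sum_{n=1}^{n_0}\frac{n^n}{n!}\,\E_c\sum_{b\in B_n}\1_{\Sigma(c,b)}(\sigma)\,\1_{q(\sigma)\le N}.
\end{equation}

It remains to separate the variables in the common cutoff. Let \(h\) be the even function that equals \(1\) on \([0,\log N]\), vanishes beyond \(\log(N+1)\), and is linear in between. Then
\[
 |\widehat h(t)|\lesssim\min\big(\log(2N),|t|^{-1},Nt^{-2}\big),
\]
so \(\|\widehat h\|_1\lesssim\log(2N)\). For every positive integer \(q\),
\[
 \1_{q\le N}=h(\log q)=\int_\R\widehat h(t)\,q^{2\pi it}\,dt.
\]
The function \(\1_{\Sigma(c,b)}(\sigma)q(\sigma)^{2\pi it}\) is a rectangular symbol or zero. Substitution in \eqref{eq:cover} gives a representation of total variation
\[
 \lesssim\log(2N)\sum_{n\le n_0}4^n\frac{n^n}{n!}\lesssim12^{n_0}\log(2N).
\]
Since \(2^{n_0}\le\max_{q\le N}\mathfrak d(q)\), the lemma follows from \eqref{eq:divisor}.
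\end{proof}

Combining the two lemmas, we obtain, for equidistributed \(\mu\),
\begin{equation}\label{eq:local}
 \Big\|\sum_{\sigma\in\cR_N}\widehat f_\mu(\sigma)\chi_\sigma\Big\|_{L^{2r}(\Omega;L^{2r}(\cM))}
 \le\cL(N)^{C(r)}\norm f_{L^{2r}(\mu;L^{2r}(\cM))}.
\end{equation}
The uniform measure on \(\{1,\dots,Q\}^d\) is equidistributed. Thus the Fourier projection \(P_{\cR_N}\) on \(L^{2r}(\Omega;L^{2r}(\cM))\) satisfies the same bound.

\subsection{A sampling factorization}

From now on, fix a smooth even function \(\phi:\R\to[0,1]\), supported in \([-1,1]\) and equal to \(1\) on \([-\frac12,\frac12]\).

\begin{proof}[Proof of Theorem~\ref{thm:IW}]
Put \(\epsilon=(2N)^{-4r}\) and \(\eta(\xi)=\prod_{i=1}^d\phi(\xi_i/(2\epsilon))\). The convolution kernel \(\check\eta\) of \(T_\eta\) on \(\Z^d\) is real and even, and
\[
 |\check\eta(y)|\lesssim_d\prod_{i=1}^d\epsilon(1+\epsilon|y_i|)^{-2}.
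\]
For finitely supported \(f\) on \(\Z^d\) and \(g\) on \(\Z^d\times\Omega\), define
\begin{align*}
 \mathcal Af(y,\omega)&:=\sum_{\sigma\in\cR_N}\chi_\sigma(\omega)\,T_\eta(\overline{\chi_\sigma}f)(y),\\
 \mathcal Bg(y)&:=\sum_{\sigma\in\cR_N}\chi_\sigma(y)g_\sigma(y),
 \qquad g_\sigma:=T_\eta\big(\E_\omega\,g(\cdot,\omega)\overline{\chi_\sigma(\omega)}\big).
\end{align*}
These operators are adjoint to each other under the trace pairing.

\medskip\noindent
\textit{Step 1: The operator \(\mathcal A\) on \(L^{2r}\).}
Set
\[
 \rho(t):=\frac12\Big(\frac{\sin\pi t}{\pi t}\Big)^2+\frac12\Big(\frac{\cos\pi t}{\pi(t-\frac12)}\Big)^2,
 \qquad\mu(y):=\prod_{i=1}^d\epsilon\rho(\epsilon y_i).
\]
Then \(\rho(t)\gtrsim(1+|t|)^{-2}\), so \(|\check\eta|\lesssim_d\mu\). Also, \(\widehat\rho(0)=1\) and \(\widehat\rho\) is supported in \([-1,1]\). Since \(\epsilon<N^{-4}\), Poisson summation shows that \(\mu\) is an equidistributed probability measure.

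For fixed \(y\), apply \eqref{eq:local} to the equidistributed measure \(\mu(y-\cdot)\) and the function \(z\mapsto f(z)\check\eta(y-z)/\mu(y-z)\). We get
\[
 \norm{\mathcal Af(y,\cdot)}_{2r}^{2r}\le\cL(N)^{2rC}\sum_z\mu(y-z)\norm{f(z)}_{2r}^{2r}.
\]
Summing in \(y\) gives \(\norm{\mathcal Af}_{2r}\le\cL(N)^C\norm f_{2r}\).

\medskip\noindent
\textit{Step 2: The operator \(\mathcal B\) on \(L^{2r}\).}
Expanding the even power gives
\[
 \norm{\mathcal Bg}_{2r}^{2r}=\sum_{\sigma_1,\dots,\sigma_{2r}\in\cR_N}\ \sum_y
 \chi_{\sigma}(y)\,\tau\big(g_{\sigma_1}(y)^*g_{\sigma_2}(y)\cdots g_{\sigma_{2r-1}}(y)^*g_{\sigma_{2r}}(y)\big),
\]
where \(\sigma=\sum_i(-1)^i\sigma_i\). As a function of \(y\), the trace is summable and has Fourier support in \([-4r\epsilon,4r\epsilon]^d\) modulo \(\Z^d\). If \(\sigma\ne0\), some coordinate of \(\sigma\) is at distance at least \(N^{-2r}>4r\epsilon\) from \(\Z\). Hence only the terms with \(\sigma=0\) contribute.

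Exactly the same terms survive if we replace \(\chi_\sigma(y)\) by \(\chi_\sigma(\omega)\) and average over \(\Omega\). Therefore,
\[
 \norm{\mathcal Bg}_{2r}
 =\Big\|\sum_{\sigma\in\cR_N}g_\sigma\otimes\chi_\sigma\Big\|_{2r}
 =\norm{(T_\eta\otimes P_{\cR_N})g}_{2r}\le\cL(N)^C\norm g_{2r}.
\]

\medskip\noindent
\textit{Step 3: Factorization.}
By duality, both operators have norm at most \(\cL(N)^C\) at the exponent \((2r)'\). Interpolation gives the same bound at \(p\). By Bochner's theorem, the multiplier \(T_G\) on \(\Omega\) is convolution with a probability measure. Since \(\eta^2m=m\),
\[
 T_{\Delta_N^G[m]}=\mathcal B\,(T_m\otimes T_G)\,\mathcal A.
\]
The theorem now follows from \eqref{eq:MSW}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let \(D=\max(1,\deg P)\), and write \(P(n)=P(0)+\sum_{\gamma\in\Gamma}a_\gamma n^\gamma\) with \(a_\gamma\in\Z^d\). Replace \(x\) by \(\alpha^{P(0)}x\), and the automorphisms by the commuting family \((\alpha^{a_\gamma})_{\gamma\in\Gamma}\). We may thus assume that \(P=V\) and \(d=|\Gamma|\).

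Fix an integer \(r\) with \((2r)'<p<2r\). Constants in this section may depend on \(p\), \(r\), \(k\), and \(D\). We first estimate a Euclidean multiplier and a family of smooth projections. We then treat sums of atoms, from which the theorem follows by telescoping.

\subsection{A Littlewood--Paley estimate}

For \(u\in\Z\), put
\[
 \phi_u(\theta):=\prod_{\gamma\in\Gamma}\phi(2^{u|\gamma|}\theta_\gamma),\qquad\psi_u:=\phi_u-\phi_{u+1}.
\]
The kernels of the \(\phi_u\) have a common \(L^1\)-norm, and \(\phi_u=1\) on the support of \(\phi_{u+1}\). Hence \(\psi_u\ge0\), \(\sum_u\psi_u\le1\), and
\begin{equation}\label{eq:nested}
 \phi_{u'}\psi_u=\psi_u\quad(u'\le u-1),\qquad\phi_{u'}\psi_u=0\quad(u'\ge u+2).
\end{equation}

\begin{lemma}\label{lem:LP}
Let \(1<p<\infty\). Let \(\nu\) be a finite positive measure on \([-1,1]^d\), and let \(\nu_j\) be complex measures with \(|\nu_j|\le\nu\). Put
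\[
 \Phi_j(\theta)=\int\e\Big(\sum_\gamma2^{j|\gamma|}\theta_\gamma h_\gamma\Big)\,d\nu_j(h).
\]
For every \(l\in\Z\) and every finite \(\cJ\subset\Z\),
\[
 \Big\|\sum_{j\in\cJ}\Phi_j\psi_{j+l}\Big\|_{\mathfrak M_p(\R^d)}\lesssim(1+|l|)^d\norm\nu.
\]
\end{lemma}

\begin{proof}
Changing one factor at a time, we can write \(\psi_u\) as a sum of \(d\) products. The product with index \(\gamma\) contains the factor \(\phi(2^{u|\gamma|}\theta_\gamma)-\phi(2^{(u+1)|\gamma|}\theta_\gamma)\), and its other factors are dilates of \(\phi\) in the other variables. Remove those dilates by (U2), and apply (U1) to signed sums of the remaining factors. This gives
\begin{equation}\label{eq:LP}
 \Big\|\sum_u\varepsilon_uT_{\psi_u}f\Big\|_p\lesssim\norm f_p
\end{equation}
for all finite sums, and likewise at \(p'\).

Put \(f_j=T_{\psi_{j+l}}f\) and \(\widetilde\psi_u=\psi_{u-1}+\psi_u+\psi_{u+1}\). By \eqref{eq:nested}, \(\widetilde\psi_u\psi_u=\psi_u\), so
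\[
 \Big\langle\sum_jT_{\Phi_j}f_j,g\Big\rangle
 =\E\Big\langle\sum_j\varepsilon_jT_{\Phi_j}f_j,\ \sum_j\varepsilon_jT_{\widetilde\psi_{j+l}}g\Big\rangle.
\]
Apply \eqref{eq:LP} at \(p'\) to \(g\). Minkowski's inequality and the contraction principle, applied to the densities \(d\nu_j/d\nu\), then yield
\[
 \Big\|\sum_jT_{\Phi_j}f_j\Big\|_p\lesssim
 \int\Big\|\sum_j\varepsilon_jf_j\big(\cdot+(2^{j|\gamma|}h_\gamma)_\gamma\big)\Big\|_p\,d\nu(h).
\]
In the variable with index \(\gamma\), use (U3) with \(u=(j+l)|\gamma|\) and translation parameter \(2^{-l|\gamma|}h_\gamma\). Each variable costs a factor \(O(1+|l|)\). One more application of \eqref{eq:LP} proves the lemma.
\end{proof}

Taking \(l=0\) and measures concentrated at the origin gives, for finite sums,
\begin{equation}\label{eq:signs}
 \Big\|\sum_ua_u\psi_u\Big\|_{\mathfrak M_p(\R^d)}\lesssim\sup_u|a_u|.
\end{equation}

\subsection{A maximal estimate for smooth projections}

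For integers \(s\ge0\) and \(u\ge4r(s+1)\), put \(\Pi_u^s:=\Delta_{2^s}[\phi_u]\). In this range, \(\phi_u\) and \(\psi_u\) satisfy the support condition of Theorem~\ref{thm:IW} with \(N=2^s\). Moreover, the summands of \(\Pi_u^s\) have disjoint supports.

\begin{lemma}\label{lem:projections}
The sequence \((\Pi_u^s(\alpha))_{u\ge4r(s+1)}\) is admissible with constant \(O((s+1)\cL(2^s)^C)\).
\end{lemma}

\begin{proof}
Put \(u_0=4r(s+1)\) and \(u_1=u_0+2^{2s+2}\). By Theorem~\ref{thm:IW} and \eqref{eq:transfer}, each \(\Pi_u^s(\alpha)\) has norm \(O(\cL(2^s)^C)\).

\medskip\noindent
\textit{Step 1: The range \(u\le u_1\).}
We use the Rademacher--Menshov decomposition. For \(0\le i\le2s+2\), partition \([u_0,u_1)\) into consecutive intervals \(I\) of length \(2^i\), and put
\[
 x_I:=\Delta_{2^s}\Big[\sum_{u\in I}\psi_u\Big](\alpha)x.
\]
For fixed \(i\), Lemma~\ref{lem:khintchine}, Theorem~\ref{thm:IW}, and \eqref{eq:signs} give \(\norm{(x_I)_I}_{\max}\lesssim\cL(2^s)^C\norm x_p\). For every \(u\in[u_0,u_1]\), the difference \((\Pi^s_{u_0}-\Pi^s_u)(\alpha)x\) is a sum of elements \(x_I\), with at most one interval of each length. Summing over \(i\) proves the required bound in this range.

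\medskip\noindent
\textit{Step 2: The range \(u>u_1\).}
Let \(Q_s=(2^s)!\), so that \(2^{u_1}\ge4Q_s\). Then
\[
 \Pi_u^s=F_u\,\Pi_{u_1}^s,\qquad F_u(\xi):=\sum_{q(\sigma)\mid Q_s}\phi_u(\xi-\sigma).
\]
It suffices to show that \((F_u(\alpha))_{u>u_1}\) is admissible with constant \(O(1)\). Put \(\beta_\gamma=\alpha_\gamma^{Q_s}\) and \(L_\gamma=2^{u|\gamma|}/Q_s\ge4\). By Poisson summation,
\[
 F_u(\alpha)=\sum_{n\in\Z^d}\Big(\prod_\gamma L_\gamma^{-1}\widehat\phi(n_\gamma/L_\gamma)\Big)\beta^n.
\]
The coefficients are \(O(\prod_\gamma L_\gamma^{-1}(1+|n_\gamma|/L_\gamma)^{-2})\). This majorant is a positive combination, with bounded total mass, of uniform measures on centred boxes.

The maximal ergodic theorem \cite{JX07} says that the ergodic averages of a positive \(x\in L^p(\cM)\) have a common majorant of norm \(O_p(\norm x_p)\), for every \(1<p<\infty\). Applying it successively to \(\beta_\gamma^{\pm1}\) gives such a majorant for the averages over all centred boxes. Lemma~\ref{lem:domination} now yields \(\norm{(F_u(\alpha)x)_u}_{\max}\lesssim\norm x_p\).

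If \(x\) is fixed by all the \(\beta_\gamma\), then \(F_u(\alpha)x=x\). If \(x=y-\beta_\gamma y\), summation by parts gives \(\norm{F_u(\alpha)x}_p\lesssim Q_s2^{-u}\norm y_p\), which is summable in \(u\). In both cases, the sequence belongs to \(\cC\). By the mean ergodic theorem, these elements span a dense subspace of \(L^p(\cM)\). Since \(\cC\) is closed, the lemma follows.
\end{proof}

\subsection{Sums of atoms}

For a bounded function \(v\) with bounded support in \(\R^k\), write
\[
 T[v]:=\sum_{n\in\Z^k}v(n)\alpha^{V(n)}.
\]

\begin{proposition}\label{prop:atoms}
For each \(j\ge1\), let \(v_j\) be an atom at scale \(2^j\). Then \((\sum_{j\le J}T[v_j])_{J\ge1}\) is admissible with constant \(O(1)\).
\end{proposition}

\begin{proof}
Define \(m_j\), \(\Phi_j\), and \(G\) by \eqref{eq:symbols}, so that \(T[v_j]=m_j(\alpha)\). Put \(\kappa=1/(8rD)\) and \(b_j=\lfloor\kappa j\rfloor-1\). For \(0\le s\le b_j\) and \(|l|\le b_j\), define
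\[
 M_j^{s,l}:=\big(\Delta^G_{2^s}-\Delta^G_{2^{s-1}}\big)[\Phi_j\psi_{j+l}],
\]
where \(\Delta^G_{1/2}=0\). For all other \(s\) and \(l\), put \(M_j^{s,l}=0\). In the stated range,
\begin{equation}\label{eq:window}
 j+l\ge j/2\ge(s+1)/(2\kappa)\ge4r(s+1),
\end{equation}
so Theorem~\ref{thm:IW} applies. Finally, put \(M_j=\sum_{s,l}M_j^{s,l}\).

\medskip\noindent
\textit{Step 1: Decay in \(s\) and \(l\).}
Lemma~\ref{lem:LP} applies to the \(\Phi_j\). Indeed, take \(\nu_j\) and \(\nu\) to be the images under \(V\) of \(2^{jk}v_j(2^jt)\,dt\) and \(4\,dt\) on \([-1,1]^k\). By Theorem~\ref{thm:IW}, every finite sum \(\sum_{j\in\cJ}M_j^{s,l}\) therefore has multiplier norm \(O(\cL(2^s)^C(1+|l|)^d)\) at the exponents \(2r\) and \((2r)'\).

Suppose that \(\psi_{j+l}(\theta)\ne0\). Then \(\max_\gamma2^{j|\gamma|}|\theta_\gamma|\) is at most \(2^{-l}\) if \(l\ge0\), and at least \(2^{|l|-2}\) if \(l<0\). By (E2), (E3), and \(\sum_u\psi_u\le1\), the same finite sum has supremum \(O(2^{-\delta(s+|l|)})\). Interpolation gives
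\begin{equation}\label{eq:decay}
 \Big\|\sum_{j\in\cJ}M_j^{s,l}\Big\|_{\mathfrak M_p(\Z^d)}\lesssim2^{-\delta_p(s+|l|)},\qquad\delta_p>0.
\end{equation}
This holds for every exponent strictly between \((2r)'\) and \(2r\).

\medskip\noindent
\textit{Step 2: The error terms.}
We claim that, for some \(\delta>0\),
\begin{equation}\label{eq:error}
 \norm{m_j-M_j}_\infty\lesssim2^{-\delta j}.
\end{equation}
We may assume that \(j\) is large. Write \(R=2^j\), \(b=b_j\), and \(\Pi=\Pi^b_{j-b}\). Then \(0\le\Pi\le1\), and telescoping gives
\[
 M_j=\Delta^G_{2^b}[\Phi_j(\phi_{j-b}-\phi_{j+b+1})].
\]

Let \(\epsilon=\kappa/(2d)\). Given \(\xi\), Dirichlet's theorem provides reduced fractions \(a_\gamma/q_\gamma\) with
\[
 q_\gamma\le R^{|\gamma|-\epsilon},\qquad|\xi_\gamma-a_\gamma/q_\gamma|\le q_\gamma^{-1}R^{\epsilon-|\gamma|}.
\]
Suppose that every \(q_\gamma<R^\epsilon\). Then \(\sigma=(a_\gamma/q_\gamma)_\gamma\) has denominator at most \(R^{\kappa/2}\le2^{b-1}\), and \(\phi_{j-b}(\xi-\sigma)=1\). Hence \(\Pi(\xi)=1\). In every other case, (E1) applies. Thus \(\norm{m_j(1-\Pi)}_\infty\lesssim R^{-\delta}\).

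On the support of \(\Pi\), write \(\xi=\sigma+\theta\) with \(\sigma\in\cR_{2^b}\) and \(\theta\in\operatorname{supp}\phi_{j-b}\). Then \(q=q(\sigma)\le R^{1/4}\) and \(|\theta_\gamma|\le R^{1/4-|\gamma|}\). Consider one summand \(g\1_O\) of \(v_j\), and tile \(\R^k\) by the cubes \(qz+[0,q)^k\), \(z\in\Z^k\). The mean of \(\e(\sigma\cdot V(n))\) over the lattice points of each cube is \(G(\sigma)\). On a cube contained in \(O\), the function \(g(t)\e(\theta\cdot V(t))\) varies by \(O(qR^{-k-3/4})\). By convexity, the cubes meeting \(\partial O\) have total volume \(O(qR^{k-1})\). Consequently,
\[
 m_j(\sigma+\theta)=G(\sigma)\Phi_j(\theta)+O(R^{-1/2}).
\]
This shows that \(m_j\Pi=\Delta^G_{2^b}[\Phi_j\phi_{j-b}]+O(R^{-1/2})\). Finally, (E3) gives \(|\Phi_j\phi_{j+b+1}|\lesssim2^{-b}\), and \eqref{eq:error} follows.

The symbols \(m_j\) have uniformly summable Fourier coefficients. By \eqref{eq:decay}, the \(M_j\) are uniformly bounded multipliers at every exponent strictly between \((2r)'\) and \(2r\). Interpolating with \eqref{eq:error}, we obtain
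\[
 \sum_j\norm{m_j-M_j}_{\mathfrak M_p(\Z^d)}\lesssim1.
\]
The partial sums of \((m_j-M_j)(\alpha)\) are therefore admissible with constant \(O(1)\).

\medskip\noindent
\textit{Step 3: The main terms.}
Fix \(s\) and \(l\). Let \(\cJ\) consist of the indices in one residue class modulo \(3\) for which \(b_j\ge\max(s,|l|)\). Put \(\Theta=\sum_{j\in\cJ}M_j^{s,l}\); at each point, at most one term is nonzero. By \eqref{eq:decay} and Section~\ref{s:mult}, \(\Theta(\alpha)\) has norm \(O(2^{-\delta_p(s+|l|)})\) on \(L^p(\cM)\).

For \(J\in\cJ\), \eqref{eq:nested} and \eqref{eq:window} give the identity
\[
 \sum_{j\in\cJ,\ j\le J}M_j^{s,l}=\big(1-\Pi^s_{J+l+2}\big)\Theta.
\]
Apply Lemma~\ref{lem:projections} to \(\Theta(\alpha)x\), and add the three residue classes. It follows that \((\sum_{j\le J}M_j^{s,l}(\alpha))_J\) is admissible with constant
\[
 O\big((s+1)\cL(2^s)^C2^{-\delta_p(s+|l|)}\big).
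\]
Since \(\cL(2^s)=2^{o(s)}\), these constants are summable over \(s\) and \(l\). Together with Step~2, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:radon}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For real \(R\ge1\), define
\[
 a_R:=R^{-k}\1_{(0,R]^k},\qquad
 \widetilde a_R:=R^{-k}\1_{[-R,R]^k},\qquad
 w_R:=K\1_{\{1<|t|\le R\}}-c_Ra_R.
\]
Then
\begin{equation}\label{eq:split}
 A_N=T[a_N],\qquad H_N=H_1+T[w_N]+c_NA_N.
\end{equation}
Let \(z_R\) denote any one of the three families. Its integral does not depend on \(R\).

\medskip\noindent
\textit{Step 1: Lacunary truncations.}
Fix an integer \(h\ge1\), and put \(R_j=2^{j/h}\) for \(j\ge0\). For \(j\ge1\), the difference \(z_{R_j}-z_{R_{j-1}}\) is a bounded multiple of an atom at scale \(2^{\lceil j/h\rceil}\). To see this for \(w_R\), cut \(K\) off smoothly inside the ball of radius \(R_{j-1}\), and write the annulus as a difference of two balls.

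Split the indices \(j\) into residue classes modulo \(h\), and apply Proposition~\ref{prop:atoms} to each class. By telescoping, \((T[z_{R_j}])_j\) is admissible with constant \(O(h)\). In particular, the positive operators \(T[\widetilde a_{2^j}]\) satisfy the maximal inequality at every exponent in \((1,\infty)\).

\medskip\noindent
\textit{Step 2: All truncations.}
For an integer \(N\ge1\), let \(N_*\) be the largest \(R_j\le N\). Then \(N-N_*\lesssim N/h\) and \(|c_N-c_{N_*}|\lesssim1/h\). By \eqref{eq:CZ} and a count of lattice points,
\[
 |z_N-z_{N_*}|\lesssim\widetilde a_{2^{\lceil\log_2N\rceil}},\qquad
 \sum_{n\in\Z^k}|z_N(n)-z_{N_*}(n)|\lesssim\frac1h+\frac1N.
\]
Lemma~\ref{lem:domination}, applied to the images of these weights under \(V\), gives
\[
 \norm{\big(T[z_N]x-T[z_{N_*}]x\big)_{N\ge h}}_{\max}\lesssim h^{-\vartheta}\norm x_p.
\]
With \(h=1\), this and Step~1 prove the maximal inequality for \((T[z_N])_N\). For general \(h\), they show that \((T[z_N]x)_N\) is within \(O(h^{-\vartheta}\norm x_p)\) of \(\cC\), since changing finitely many terms preserves \(\cC\). Letting \(h\to\infty\), we conclude that \((T[z_N])_N\) is admissible with constant \(O(1)\).

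Multiplication by \(c_N\) does not increase the maximal norm, and it preserves \(\cC\) if \(c_N\) converges. All assertions of the theorem now follow from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radon}]
The \(L^p\)-space of \(\ell^\infty(\Z^d)\,\overline\otimes\,\cM\) is \(\ell^p(\Z^d;L^p(\cM))\). The shifts \(\alpha^nf(y)=f(y-n)\) are commuting trace-preserving automorphisms of this algebra, and for them \(H_N=\mathcal H_N\). Apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
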